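\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\SRAT}{\mathit{SRAT}}
\newcommand{\strat}{\mathbf{s}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Mechanism Design with Translucent Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Implementation theory usually takes it for granted that a player can
change her message without affecting anyone else's. The
\emph{translucent} players of Halpern and Pass need not believe this. We
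determine which social choice rules can be implemented when each player
may believe that a change of strategy would be noticed with probability
up to $\eps$, and the designer can rely only on common counterfactual
belief of rationality.

For finite environments with complete information, money, and lotteries,
we characterize exact implementation for every $\eps\in(0,1]$. We
characterize virtual implementation for every $\eps<1$ and, in allocation
problems, for $\eps=1$. The virtual condition is vacuous at $\eps=0$, as
in the theorem of Abreu and Matsushima. At $\eps=1$ it becomes an ordinal
property, \emph{threat-proofness}, which lies strictly between obvious
strategy-proofness and weak group strategy-proofness. The median rule
with Euclidean preferences has this property, and top trading cycles does
not. Every rule can be implemented with error $O(\eps)$, and this rate is
optimal. Our main mechanism uses one outside player with infinitely many
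messages; we show that this cannot be avoided in general.
\end{abstract}

\section{Introduction}

A regulator wants to sell a license to a firm that values it at either
$1$ or $3$. The firm knows which, and so does a rival that has no use for
the license. The regulator does not know, but would like to charge the
full value. She can come as close to this as she likes. She asks both
companies for the value, separately. With a small probability $\lambda$
she uses the firm's answer: she sells at price $2$ if it said $3$, and
does not sell otherwise. The rest of the time she sells at the price
named by the rival, who is fined if the two answers differ. The firm's
answer affects its payoff only when the truth serves it strictly better,
so it tells the truth. Knowing this, so does the rival.

Now suppose that plans can leak. A firm with value $3$ intends to say
$1$, and expects the rival to say $1$ too. It believes that, were it to
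change its mind, the rival would find out with probability $\eps$ and
would change its own answer to avoid the fine. Telling the truth then
gains $\lambda$ and loses $2\eps(1-\lambda)$. For small $\lambda$, lying
is rational. Note that nobody in this story makes an incredible threat.

Halpern and Pass \cite{HP} call such players \emph{translucent}. They
model them with counterfactuals, and define an analogue of common belief
of rationality, \emph{common counterfactual belief of rationality}
(CCBR). They show that, when a player may expect any reaction to her
deviation, CCBR corresponds to iterated deletion of minimax dominated
strategies. They also propose bounding the probability of a reaction by
$\eps$, and leave the study of that model open.

Translucency lets players cooperate in games like Prisoner's Dilemma.
For the same reason, it lets them cooperate against whoever designed the
game. Our goal is to find out what a designer can still achieve. Could a
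cleverer mechanism help the regulator? Which voting, matching, and
pricing rules can be made the \emph{only} outcome consistent with CCBR?

The answer is governed by a single inequality. Let $\theta$ be the true
profile of valuations. In any mechanism, the players can all behave as if
the profile were some other $\phi$. They can protect this pretense with a
set $T$ of pretenses: if agent $i$ is caught deviating, the others switch
to the member of $T$ that is worst for her. Let $p_i(\phi)$ be her payoff
from going along with $\phi$. Let $c_i(\phi)$ be the most that the
designer can offer her for exposing $\phi$, without tempting her to
accept the offer when $\phi$ is true. Then she can be induced to expose
$\phi$ only if
\[
p_i(\phi)\;\le\;(1-\eps)\,c_i(\phi)+\eps\min_{\psi\in T}c_i(\psi).
\]
Call a rule \emph{$\eps$-threat-proof} if every $T$ that contains
$\theta$ and some false profile contains a $\phi$ at which this holds for
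an agent whose valuation is misrepresented. Our main result is that
there is no other obstacle. In more detail:
\begin{itemize}
\item For $0<\eps<1$, a rule can be implemented with arbitrarily small
error (\emph{virtually}) iff it is $\eps$-threat-proof. In allocation
problems this also holds for $\eps=1$ (Theorem~\ref{thm:virtual}). A
strict version of the condition characterizes exact implementation for
all $\eps\in(0,1]$ (Theorem~\ref{thm:exact}).
\item A rule is virtually implementable for all $\eps<1$ iff, in every
such set $T$, some agent's worst outcome occurs at a profile where she
herself lies (Theorem~\ref{thm:ordinal}). This property is strictly
weaker than obvious strategy-proofness, and strictly stronger than weak
group strategy-proofness. If each agent's valuation identifies the whole
profile, it is just weak Pareto efficiency within the range of the rule.
\item Every rule can be implemented with error $O(\eps)$ by a finite
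mechanism (Theorem~\ref{thm:linear}). The regulator cannot get her error
below $\eps/2$ (Example~\ref{ex:license}).
\item The mechanism behind our characterizations hires a referee, who is
himself translucent, cares only about money, and has infinitely many
messages. Some rules cannot be implemented, even virtually, without such
a player (Theorem~\ref{thm:infinite}).
\end{itemize}

For opaque players, the corresponding theory is well developed. Maskin
\cite{Maskin} showed that Nash implementation requires a monotonicity
condition. Abreu and Matsushima \cite{AM} showed that, under mild
assumptions, every rule is virtually implementable by iterated strict
dominance; the regulator's scheme is a simple version of their idea.
Exact implementation in rationalizable strategies was studied by
Bergemann, Morris, and Tercieux \cite{BMT} and characterized by Xiong
\cite{Xiong}. Chen et al.\ \cite{CKSX} showed that, with money and
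lotteries, finite mechanisms suffice for it. We borrow several devices
from this literature: challenges based on preference reversals, small
lotteries that reward truthfulness, fines for mismatched reports,
partitions of the set of profiles, and infinite lists of options with no
best element. Our inequality has the shape of Abreu's \cite{Abreu}
incentive constraint for repeated games, with $\eps$ in the role of the
discount factor.

The closest earlier work is by Friedman and Shenker \cite{FS}. They
arrived at iterated minimax deletion, under the name of the
\emph{serially unoverwhelmed set}, as a bound on the behavior of
asynchronous learners. They showed that implementation in this sense
requires a strict form of group strategy-proofness. Their condition
corresponds to the case where $\eps=1$ and $T$ has two elements. As we
shall see, larger sets $T$ impose further restrictions. Minimax
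domination is also a strict, normal-form version of Li's \cite{Li}
obvious domination. We know of no earlier characterization of
implementability under CCBR for any $\eps>0$.

H\"afner, Pycia, and Zeng \cite{HPZ} study design when faster players
observe the moves of slower ones. They ask for one good equilibrium,
whereas we allow every player to expect a reaction and ask that all
rational play be good. Work on collusion-proof design, such as
\cite{CK,GY}, lets coalitions act jointly; here a conspiracy has to be
held together by individual incentives. Finally, programs that read one
another's code \cite{Tennenholtz,KKLS} are an extreme case of
translucency, and collusion among partially transparent programs has
recently been studied by Duclaux et al.\ \cite{Duclaux}.

\section{Counterfactual Structures and Mechanisms}

\subsection{Common Counterfactual Belief of Rationality}

We recall the definitions of \cite{HP}, allowing countable sets in place
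of finite ones. Let $\Gamma$ be a game with finitely many players,
countable strategy sets $\Sigma_i$, and bounded payoff functions $u_i$. A
\emph{counterfactual structure} for $\Gamma$ has a countable set $\Omega$
of states. Each state $\omega$ has a strategy profile $\strat(\omega)$
and, for each player $i$, a distribution $\PR_i(\omega)$ on $\Omega$.
This distribution gives probability $1$ to the states where $i$ has the
same strategy and beliefs as at $\omega$. For each $\tau\in\Sigma_i$
there is a \emph{closest state} $f(\omega,i,\tau)$ at which $i$ plays
$\tau$; it is $\omega$ itself if $\tau=\strat_i(\omega)$. The
\emph{counterfactual belief} $\PR^c_{i,\tau}(\omega)$ is the image of
$\PR_i(\omega)$ under $f(\cdot,i,\tau)$.

The structure is an \emph{$\eps$-counterfactual structure} if, for all
$\omega$, $i$, and $\tau$, the distributions that $\PR_i(\omega)$ and
$\PR^c_{i,\tau}(\omega)$ induce on the other players' strategies and
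beliefs are within $\eps$ in total variation distance. For $\eps=1$ this
is no restriction.

Player $i$ is \emph{rational} at $\omega$ if, for every $\tau$, her
expected payoff under $\PR_i(\omega)$ is at least her expected payoff
under $\PR^c_{i,\tau}(\omega)$. The formula $\SRAT^0_i$ is always true.
The formula $\SRAT^{k+1}_i$ holds at $\omega$ if $i$ is rational there
and every $\PR^c_{i,\tau}(\omega)$ gives probability $1$ to
$\bigwedge_{j\ne i}\SRAT^k_j$. \emph{CCBR} holds at $\omega$ if
$\SRAT^k_i$ holds there for all $i$ and $k$.

It is convenient to restate this in terms of strategies alone.

\begin{definition}
Fix $\eps$, and let $Y=\prod_jY_j$ be a product set of strategy profiles.
A strategy $\sigma_i$ is \emph{justified in $Y$} if there are
$Y_{-i}$-valued random variables $(R_\tau)_{\tau\in\Sigma_i}$, on a
common countable probability space, such that for every $\tau$ the
distributions of $R_\tau$ and $R_{\sigma_i}$ are within $\eps$ in total
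variation distance and
\[
\mathbb{E}\,u_i(\sigma_i,R_{\sigma_i})\ \ge\ \mathbb{E}\,u_i(\tau,R_\tau).
\]
The set $Y$ is \emph{self-justifying} if every strategy in every $Y_i$ is
justified in $Y$.
\end{definition}

The \emph{join} of product sets, written $\vee$, is formed by taking
unions in each coordinate. A join of self-justifying sets is
self-justifying, so there is a largest self-justifying set
$Z^\eps(\Gamma)$. For finite games and $\eps=1$, it is the set of minimax
rationalizable profiles of \cite{HP}. The next lemma adapts the argument
given there.

\begin{lemma}\label{lem:ccbr}
A profile is played at a state of some $\eps$-counterfactual structure
where CCBR holds iff it belongs to $Z^\eps(\Gamma)$.
\end{lemma}

\begin{proof}
Given a structure, let $Y_i$ consist of the strategies that $i$ plays at
states where $\SRAT^k_i$ holds for all $k$. At such a state $\omega$,
take the support of $\PR_i(\omega)$ as the probability space, and let
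$R_\tau(\omega')=\strat_{-i}(f(\omega',i,\tau))$. At $f(\omega',i,\tau)$,
the formula $\SRAT^k_j$ holds for all $k$ and all $j\ne i$, so $R_\tau$
takes values in $Y_{-i}$. These variables justify $\strat_i(\omega)$.
Hence $Y$ is self-justifying.

Conversely, let $Y$ be nonempty and self-justifying, and fix a
justification for each of its strategies. Take one state for each
strategy profile. Add a state $(i,\sigma_i,w)$ for each $\sigma_i\in Y_i$
and each point $w$ of its probability space; the profile played there is
$(\sigma_i,R_{\sigma_i}(w))$. Wherever $i$ plays $\sigma_i\in Y_i$, she
gives $(i,\sigma_i,w)$ the probability of $w$. Wherever she plays
$\sigma_i\notin Y_i$, she is certain of one fixed profile in which she
plays $\sigma_i$. For $\tau\ne\sigma_i$, let $f((i,\sigma_i,w),i,\tau)$
be the profile $(\tau,R_\tau(w))$. Every other switch of strategy leads
to the profile in which only the switching player's strategy has changed.

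Each player's beliefs are a function of her strategy, so this is an
$\eps$-counterfactual structure. By induction on $k$, $\SRAT^k_i$ holds
wherever $i$'s strategy is in $Y_i$. So CCBR holds at every profile in
$Y$.
\end{proof}

We often use the following special case of justification, which needs
only a two-point probability space. The strategy $\sigma_i$ is justified
in $Y$ if there is a $z\in Y_{-i}$ such that, for every $\tau$, some
$z_\tau\in Y_{-i}$ satisfies
\begin{equation}\label{eq:J}
u_i(\sigma_i,z)\ \ge\ (1-\eps)\,u_i(\tau,z)+\eps\,u_i(\tau,z_\tau).
\end{equation}
In particular, every pure Nash equilibrium belongs to $Z^\eps(\Gamma)$.

\subsection{Mechanisms}

There are $n$ \emph{agents} and a finite set $A$ of alternatives. A
\emph{valuation} is a function $v:A\to\mathbb{R}$, extended linearly to
lotteries. Let $\Theta$ be a finite set of profiles of valuations, not
necessarily a product, and let $\Theta_i$ be its $i$th projection. We
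assume that no two distinct valuations in $\Theta_i$ differ by a
constant. An \emph{outcome} $x=(\ell,t)$ consists of a lottery
$\ell\in\Delta(A)$ and transfers $t\in\mathbb{R}^n$. Its utility to agent
$i$ with valuation $v$ is $u_i(x,v)=v(\ell)+t_i$. A \emph{rule} $F$
assigns an outcome to each $\theta\in\Theta$. The distance $d(x,x')$
between two outcomes is the largest of the numbers $|\ell(a)-\ell'(a)|$
and $|u_i(x,v)-u_i(x',v)|$, over all $a$, $i$, and $v\in\Theta_i$.

The players in a \emph{mechanism} are the agents and finitely many
(possibly no) \emph{outsiders}. Each player has a countable set of
messages. A function $g$, with bounded transfers, maps message profiles
to outcomes. Each outsider's payoff is a bounded function of the message
profile, and does not depend on $\theta$. Finite multistage protocols,
with or without chance moves, are included through their normal forms.

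A mechanism and a profile $\theta$ determine a game $\Gamma(\theta)$. As
usual in complete-information implementation, this game is commonly known
to the players, and the designer knows only $\Theta$. (It does not help
her simply to ask an outsider for $\theta$, since he has no reason to
tell the truth.) We write $Z(\theta)$ for $Z^\eps(\Gamma(\theta))$, and
say ``at $\theta$'' to mean ``in $\Gamma(\theta)$''.

\begin{definition}
A mechanism \emph{$(\eps,\delta)$-implements} $F$ if, for all $\theta$,
the set $Z(\theta)$ is nonempty and $d(g(m),F(\theta))\le\delta$ for all
$m\in Z(\theta)$. The rule $F$ is \emph{$\eps$-implementable} if some
mechanism $(\eps,0)$-implements it. It is \emph{virtually
$\eps$-implementable} if, for every $\delta>0$, some mechanism
$(\eps,\delta)$-implements it.
\end{definition}

\section{Characterizing Implementable Rules}

With opaque players, a false pretense can be defeated by offering one
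agent an outcome that she wants when the pretense is false and does not
want when it is true. Any gain, however small, is enough. With
translucent players the size of the gain matters, so we begin by
measuring it.

\subsection{Threat-Proof Rules}

Fix a rule $F$. A \emph{cell} is a nonempty set $S\subseteq\Theta$ on
which $F$ is constant; call the common value $F(S)$. Define
\begin{align*}
p_i(S,\theta)&=u_i(F(S),\theta_i),\\
c_i(S,\theta)&=\max\{u_i(y,\theta_i):\
u_i(y,\phi_i)\le p_i(S,\phi)\mbox{ for all }\phi\in S\},
\end{align*}
where $y$ ranges over outcomes. The maximum exists, since it equals the
maximum over $\ell\in\Delta(A)$ of the continuous function
$\theta_i(\ell)+\min_{\phi\in S}(p_i(S,\phi)-\phi_i(\ell))$. Both
quantities depend on $\theta$ only through $\theta_i$. Clearly
$c_i(S,\theta)\ge p_i(S,\theta)$, with equality if $\theta_i=\phi_i$ for
some $\phi\in S$. We identify a profile $\phi$ with the cell $\{\phi\}$.
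In that case,
\begin{equation}\label{eq:single}
c_i(\phi,\theta)=u_i(F(\phi),\phi_i)+\max_{a\in A}\,(\theta_i(a)-\phi_i(a)).
\end{equation}
For a family $\T$ of cells and $S\in\T$, let
\[
\gain_i(S,\T,\theta)=(1-\eps)\,c_i(S,\theta)
+\eps\min_{S'\in\T}c_i(S',\theta)-p_i(S,\theta).
\]
Given the true profile $\theta$, we say that agent $i$ \emph{lies at
$\phi$} if $\phi_i\ne\theta_i$.

\begin{definition}
The rule $F$ is \emph{$\eps$-threat-proof} if, whenever
$\{\theta\}\subsetneq T\subseteq\Theta$, there are a $\phi\in T$ and an
agent $i$ who lies at $\phi$ such that $\gain_i(\phi,T,\theta)\ge0$.

It is \emph{strictly $\eps$-threat-proof} if there is a partition $\Pi$
of $\Theta$ into cells with the following property, where $\Pi(\theta)$
is the cell containing $\theta$. Whenever
$\{\Pi(\theta)\}\subsetneq\T\subseteq\Pi$, there are an $S\in\T$ and an
agent $i$ such that $\gain_i(S,\T,\theta)>0$.
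\end{definition}

Since $c_i\ge p_i$, every rule is $0$-threat-proof.

\begin{remark}
We can test $\eps$-threat-proofness in polynomial time by iterated
deletion. For each $\theta$, start with $T=\Theta$, and repeatedly delete
a profile at which some liar has nonnegative gain. Gains can only
increase as $T$ shrinks, so no member of a set that violates the
condition is ever deleted. Thus $F$ is $\eps$-threat-proof iff, for every
$\theta$, the process ends with $T=\{\theta\}$.
\end{remark}

\subsection{Characterizing Exact Implementation}

A translucent player may pass up a profitable deviation because she fears
a reaction. So it is not obvious that $c_i$ limits what a mechanism can
offer. The next lemma shows that it does, even if best responses fail to
exist.

\begin{lemma}\label{lem:cap}
Suppose that $\eps>0$ and that a mechanism $(\eps,\delta)$-implements
$F$. For every $\phi\in\Theta$, every message $m_i$ of an agent $i$, and
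every $z\in Z_{-i}(\phi)$,
\[
u_i(g(m_i,z),\phi_i)\le u_i(F(\phi),\phi_i)+\delta.
\]
\end{lemma}

\begin{proof}
Write $u$ for $i$'s payoff function at $\phi$, and $U$ for the right-hand
side. Take a justification of some message in $Z_i(\phi)$. The expected
payoff of this message is at most $U$. Hence, for each message $\tau$ of
$i$, there is a $z_\tau\in Z_{-i}(\phi)$ with $u(\tau,z_\tau)\le U$.

Let $s=\sup_\tau u(\tau,z)$, which is finite, and suppose that $s>U$.
Since $\eps>0$, there is a message $m^*$ with
$u(m^*,z)>(1-\eps)s+\eps U$. By (\ref{eq:J}), $m^*$ is justified in
$Z(\phi)$, so $m^*\in Z_i(\phi)$ by maximality. But $u(m^*,z)>U$, which
contradicts $(\eps,\delta)$-implementation.
\end{proof}

\begin{theorem}\label{thm:exact}
For $0<\eps\le1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is strictly $\eps$-threat-proof;
\item[(b)] $F$ is $(\eps,0)$-implemented by a mechanism with one
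outsider and finitely many messages for each agent, in which each
$Z(\theta)$ consists of a single profile, which is a strict Nash
equilibrium and pays the outsider $0$;
\item[(c)] $F$ is $\eps$-implementable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c). We prove the other two implications.

\paragraph{(a) $\Rightarrow$ (b):}
Let $\Pi$ be the partition given by (a). Choose $\gamma>0$ such that each
of the finitely many positive gains exceeds $2\gamma$. Let $K\ge1$ bound
the absolute values of all valuations and of all the numbers
$p_i(S,\theta)$ and $c_i(S,\theta)$.

The outsider, player $0$, is called the \emph{referee}. He names either a
cell of $\Pi$ or a positive integer. Simultaneously, each agent $i$
either \emph{confirms} a cell of $\Pi$ or \emph{declares} a valuation in
$\Theta_i$.

If the referee names an integer $N$, he gets $-1-1/N$, and some fixed
outcome is chosen. If he names a cell $S$, he gets $0$ if all agents
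confirm $S$, and $-3$ otherwise. Say that agent $i$ \emph{objects} to $S$
if she declares a valuation outside $\{\phi_i:\phi\in S\}$. When $S$ is
named, the outcome is as follows.
\begin{itemize}
\item If nobody objects, the lottery is that of $F(S)$. An agent who
confirms $S$ gets her transfer in $F(S)$. An agent who declares gets that
transfer minus $\gamma$. An agent who confirms another cell gets the
transfer $-5K$.
\item Otherwise, let $k$ be the lowest-numbered objector, and let $v$ be
her declaration. Let $y$ be an outcome attaining the maximum in the
definition of $c_k(S,\cdot)$ for the valuation $v$. The lottery is that
of $y$, and $k$ gets her transfer in $y$ minus $2\gamma$. Every other
agent gets the transfer $2K$ if she declares, and $-5K$ if she confirms.
\end{itemize}

Fix $\theta$, and let $S^*=\Pi(\theta)$ and $U_i=p_i(S^*,\theta)$. The
following facts about agent $i$'s payoffs at $\theta$ are immediate from
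the construction.
\begin{enumerate}
\item[(i)] If $S$ is named, declaring $\theta_i$ earns at least
$c_i(S,\theta)-2\gamma$, whatever the other agents do. If $S=S^*$, it
earns at least $U_i-\gamma$.
\item[(ii)] Confirming $S$ earns at most $p_i(S,\theta)$ if $S$ is named,
and at most $-4K$ if another cell is named.
\item[(iii)] If $S^*$ is named and $i$ is the lowest-numbered objector,
she earns at most $U_i-2\gamma$.
\end{enumerate}
The profile in which the referee names $S^*$ and all agents confirm it is
therefore a strict Nash equilibrium. Its outcome is $F(\theta)$, and it
belongs to $Z=Z(\theta)$. We show in three steps that it is the only
member of $Z$.

First, $Z_0$ contains no integer, since $N+1$ pays more than $N$
regardless of what anyone else does. Moreover, if $S\in Z_0$, then
confirming $S$ belongs to $Z_i$ for every agent $i$. Otherwise $S$ would
pay $-3$ against all of $Z_{-0}$, while the integer $1$ always pays $-2$.

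Second, $Z_0=\{S^*\}$. If not, apply (a) to $\T=Z_0\cup\{S^*\}$ to get a
cell $S\in\T$ and an agent $i$ whose gain exceeds $2\gamma$. No gain at
$S^*$ is positive, since $c_i(S^*,\theta)=p_i(S^*,\theta)$. So
$S\in Z_0$, and confirming $S$ is justified for $i$ in $Z$. Write
$p=p_i(S,\theta)$, $c=c_i(S,\theta)$, and
$\underline c=\min_{S'\in\T}c_i(S',\theta)$. Let $\pi$ be the probability,
in the justification, that $S$ is named when $i$ confirms $S$. By (ii),
her expected payoff is at most
\[
\pi p-4K(1-\pi)\ \le\ p-3K(1-\pi).
\]
If she switches to declaring $\theta_i$, the referee still names a cell
in $\T$, and names $S$ with probability at least $\pi-\eps$. By (i), her
expected payoff is then at least
\begin{align*}
\underline c+(\pi-\eps)(c-\underline c)-2\gamma
&=(1-\eps)c+\eps\underline c-2\gamma-(1-\pi)(c-\underline c)\\
&>p-2K(1-\pi).
\end{align*}
This contradicts the justification.

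Third, suppose that some $Z_k$ contains an objection to $S^*$, and take
the least such $k$. Against every element of $Z_{-k}$, this objection
earns at most $U_k-2\gamma$ by (iii), while declaring $\theta_k$ earns at
least $U_k-\gamma$ by (i). This is impossible, so nobody objects in $Z$.
Consequently, against every element of $Z_{-i}$, confirming $S^*$ earns
exactly $U_i$ and every other message earns less. Hence confirming $S^*$
is the only message in $Z_i$.

\paragraph{(c) $\Rightarrow$ (a):}
Fix a mechanism that $(\eps,0)$-implements $F$. Let $\Pi$ group together
the profiles $\phi$ that have the same set $Z(\phi)$, and write $Z(S)$
for the set belonging to $S\in\Pi$. Clearly $F$ is constant on each $S$.
Applying Lemma~\ref{lem:cap} at every $\phi\in S$, we get
\begin{equation}\label{eq:cap}
u_i(g(m_i,z),\theta_i)\le c_i(S,\theta)
\quad\mbox{for all $m_i$, all $z\in Z_{-i}(S)$, and all $\theta$.}
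\end{equation}

We claim that $Z(\phi)\subseteq Z(\theta)$ implies $Z(\phi)=Z(\theta)$.
The inclusion gives $F(\phi)=F(\theta)$. Let $i$ be an agent, let
$m_i\in Z_i(\theta)$, and let $z\in Z_{-i}(\phi)$. Then
$(m_i,z)\in Z(\theta)$, so $g(m_i,z)=F(\phi)$. By Lemma~\ref{lem:cap},
$m_i$ is a best response to $z$ at $\phi$. The outsiders' justifications
do not depend on the valuations. So $Z(\theta)$ is self-justifying at
$\phi$, which proves the claim.

Now suppose that $\{\Pi(\theta)\}\subsetneq\T\subseteq\Pi$ and that
$\gain_i(S,\T,\theta)\le0$ for all $i$ and all $S\in\T$. We show that
$Y=\bigvee_{S\in\T}Z(S)$ is self-justifying at $\theta$. Again, only the
agents need to be checked. Given $m_i\in Z_i(S)$, choose
$z\in Z_{-i}(S)$ and $z'\in Z_{-i}(S')$, where $S'$ minimizes
$c_i(\cdot,\theta)$ over $\T$. Against $z$, the message $m_i$ earns
\[
p_i(S,\theta)\ \ge\ (1-\eps)\,c_i(S,\theta)+\eps\,c_i(S',\theta).
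\]
By (\ref{eq:cap}), condition (\ref{eq:J}) holds with $z_\tau=z'$. Thus
$Z(S)\subseteq Z(\theta)$ for all $S\in\T$. By the claim,
$\T=\{\Pi(\theta)\}$, a contradiction.
\end{proof}

\subsection{Characterizing Virtual Implementation}

We first show that a failure of $\eps$-threat-proofness forces an error
of comparable size.

\begin{proposition}\label{pro:lower}
Let $\eps>0$, $\eta>0$, and $\{\theta\}\subsetneq T\subseteq\Theta$.
Suppose that $\gain_i(\phi,T,\theta)\le-\eta$ whenever $\phi\in T$ and
$i$ lies at $\phi$. Then no mechanism $(\eps,\delta)$-implements $F$ with
$\delta<\eta/4$.
\end{proposition}

\begin{proof}
Suppose that one does. By Lemma~\ref{lem:cap} and (\ref{eq:single}), at
$\theta$ no message of agent $i$ earns more than
$c_i(\phi,\theta)+\delta$ against an element of $Z_{-i}(\phi)$.

We show that $Y=\bigvee_{\phi\in T}Z(\phi)$ is self-justifying at
$\theta$. Let $m_i\in Z_i(\phi)$, where $\phi\in T$. If $i$ is an
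outsider, or an agent who does not lie at $\phi$, then her payoffs at
$\theta$ and $\phi$ agree, and her justification at $\phi$ still works.
If $i$ lies at $\phi$, let $\psi$ minimize $c_i(\cdot,\theta)$ over $T$.
Against any $z\in Z_{-i}(\phi)$, the message $m_i$ earns at least
\[
p_i(\phi,\theta)-\delta\ \ge\
(1-\eps)\,c_i(\phi,\theta)+\eps\,c_i(\psi,\theta)+\delta .
\]
So (\ref{eq:J}) holds with any $z_\tau\in Z_{-i}(\psi)$.

It follows that $Z(\phi)\subseteq Z(\theta)$, and hence that
$d(F(\phi),F(\theta))\le2\delta$, for all $\phi\in T$. Now take any
$\phi\in T\setminus\{\theta\}$, an agent $i$ who lies at $\phi$, and
$\psi$ as above. Then
$p_i(\phi,\theta)\ge c_i(\psi,\theta)+\eta\ge p_i(\psi,\theta)+\eta$.
Thus $\eta\le d(F(\phi),F(\psi))\le4\delta$, a contradiction.
\end{proof}

\begin{example}\label{ex:license}
The regulator's rule always sells the license, at a price equal to the
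firm's value. Let the true value be $\theta=3$, and let $T=\{1,3\}$. For
the firm, $p(1,3)=c(1,3)=2$ and $c(3,3)=0$, so the gain is $-2\eps$.
Every mechanism therefore has error at least $\eps/2$. Thus the
conclusion of the Abreu--Matsushima theorem fails for every $\eps>0$.
\end{example}

\begin{remark}
This failure does not depend on mistaken beliefs about what is played.
Suppose that the mechanism has a pure Nash equilibrium $m^\phi$ at each
$\phi$. Then the proof works with $\{m^\phi\}$ in place of $Z(\phi)$, and
justifies each $m^\phi_i$ by the belief that the others send
$m^\phi_{-i}$. So, for $\phi\in T$, the profile $m^\phi$ is played at a
state where CCBR holds for $\Gamma(\theta)$ and everyone knows the
strategies. This is the analogue of Nash equilibrium considered in
\cite{HP}.
\end{remark}

For the converse, we need to break ties. When $\eps=1$, we do so by
testing one agent without affecting the others. Call the environment
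\emph{excludable} if each agent $i$ has a nonempty set $A_i\subseteq A$
such that all valuations of the other agents vanish on $A_i$, and no two
distinct valuations of $i$ differ by a constant on $A_i$. Auctions and
assignment problems without externalities are excludable, provided that
goods can be withheld: let $A_i$ consist of the allocations in which
nobody other than $i$ gets anything.

We use a standard test. Let $B\subseteq A$ be a nonempty set on which no
two distinct valuations of $i$ differ by a constant. For $v\in\Theta_i$,
let $\ell_v$ be the lottery on $B$ with $\ell_v(a)$ proportional to
$e^{v(a)}$. Let $G_i(v)$ be the outcome with lottery $\ell_v$ that pays
$i$ the entropy $H(\ell_v)$ and pays the others nothing. The lottery
$\ell_v$ is the unique maximizer of $v(\ell)+H(\ell)$ on $\Delta(B)$, and
distinct valuations give distinct lotteries. Hence
\begin{equation}\label{eq:test}
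u_i(G_i(v),v)>u_i(G_i(v'),v)\quad\mbox{whenever $v'\ne v$.}
\end{equation}

\begin{theorem}\label{thm:virtual}
Suppose that $0<\eps<1$, or that $\eps=1$ and the environment is
excludable. The following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is $\eps$-threat-proof;
\item[(b)] $F$ is a limit of strictly $\eps$-threat-proof rules;
\item[(c)] $F$ is virtually $\eps$-implementable.
\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (c) follows from Theorem~\ref{thm:exact}, and that (c)
implies (a) follows from Proposition~\ref{pro:lower}.

To see that (a) implies (b), use the partition into singletons. By
(\ref{eq:single}), $p_i(\phi,\theta)$ and $c_i(\phi,\theta)$ are affine
functions of the rule, so each gain is a concave function of the rule. It
therefore suffices to find one rule $G$ for which
$\gain_i(\phi,T,\theta)>0$ whenever $i$ lies at $\phi$. For then
$(1-\lambda)F+\lambda G$ is strictly $\eps$-threat-proof for all
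$\lambda\in(0,1]$. In the rest of the proof, $p_i$ and $c_i$ refer to
$G$.

If $\eps<1$, let $G$ always choose the uniform lottery on $A$, with no
transfers. Then $p_i(\psi,\theta)$ does not depend on $\psi$, so
$c_i(\psi,\theta)\ge p_i(\phi,\theta)$ for all $\psi$. By
(\ref{eq:single}), $c_i(\phi,\theta)-p_i(\phi,\theta)$ is the maximum of
$\theta_i-\phi_i$ minus its average. This is positive if $i$ lies at
$\phi$, and hence so is her gain.

If the environment is excludable, define $G_j$ using $B=A_j$, and let
$G(\phi)=\frac1n\sum_jG_j(\phi_j)$. Then
$u_i(G(\phi),v)=\frac1nu_i(G_i(\phi_i),v)$ for all $v\in\Theta_i$. By
(\ref{eq:test}), $u_i(G(\theta),\psi_i)\le u_i(G(\psi),\psi_i)$ for every
$\psi$, so $G(\theta)$ is feasible in the definition of
$c_i(\psi,\theta)$. If $i$ lies at $\phi$, a second use of
(\ref{eq:test}) gives
$c_i(\psi,\theta)\ge u_i(G(\theta),\theta_i)>p_i(\phi,\theta)$ for every
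$\psi$. So her gain is positive.
\end{proof}

\section{Characterizing Robustness to Arbitrary Translucency}

A designer may have no bound on how translucent the players are. In that
case the condition no longer depends on the size of any payoff, only on
how the agents rank the outcomes of the rule.

\begin{definition}
The rule $F$ is \emph{threat-proof} if, whenever
$\{\theta\}\subsetneq T\subseteq\Theta$, there is an agent $i$ such that
$\min_{\phi\in T}u_i(F(\phi),\theta_i)$ is attained at a profile where
$i$ lies.
\end{definition}

\begin{theorem}\label{thm:ordinal}
The following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is threat-proof;
\item[(b)] $F$ is $1$-threat-proof;
\item[(c)] $F$ is virtually $\eps$-implementable for every
$\eps\in(0,1)$.
\end{enumerate}
In an excludable environment, they are also equivalent to $F$ being
virtually $1$-implementable.
\end{theorem}

\begin{proof}
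Fix $\theta$ and $T$. If $\phi$ minimizes $p_i(\cdot,\theta)$ over $T$,
then $p_i(\phi,\theta)\le p_i(\psi,\theta)\le c_i(\psi,\theta)$ for all
$\psi\in T$. So (a) implies (b). Conversely, suppose that $i$ lies at
$\phi\in T$ and that $p_i(\phi,\theta)\le c_i(\psi,\theta)$ for all
$\psi\in T$. At profiles $\psi$ where $i$ does not lie,
$c_i(\psi,\theta)=p_i(\psi,\theta)$. So none of these is worse for her
than $\phi$, and her minimum is attained at a profile where she lies.
Thus (b) implies (a).

Each gain is continuous and nonincreasing in $\eps$, and there are
finitely many of them. So (b) holds iff $F$ is $\eps$-threat-proof for
all $\eps\in(0,1)$. The remaining statements now follow from
Theorem~\ref{thm:virtual}.
\end{proof}

Halpern and Pass observed that translucent players can reach efficient
outcomes that opaque players cannot. In the following case, efficiency
is all that the designer has to respect.

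\begin{corollary}\label{cor:pareto}
Suppose that any two distinct profiles in $\Theta$ differ in every
coordinate. Then $F$ is threat-proof iff there are no $\theta$ and $\phi$
such that, at $\theta$, all agents strictly prefer $F(\phi)$ to
$F(\theta)$.
\end{corollary}

\begin{proof}
Every agent lies at every $\phi\ne\theta$. So $T$ violates the definition
iff every agent strictly prefers $F(\phi)$ to $F(\theta)$ for every
$\phi\in T\setminus\{\theta\}$.
\end{proof}

For the rest of this section, let $\Theta$ be a product set. The rule $F$
is \emph{weakly group strategy-proof} if there are no $\phi\ne\theta$
such that, at $\theta$, every agent who lies at $\phi$ strictly prefers
$F(\phi)$ to $F(\theta)$.

A \emph{query tree} for $F$ is a finite tree whose nodes are product
subsets of $\Theta$, whose root is $\Theta$, and on each of whose leaves
$F$ is constant. The children of an internal node are obtained by
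partitioning the remaining valuations of one agent, who is
\emph{queried} there. The rule is \emph{obviously strategy-proof} if it
has a query tree such that
$u_i(F(\psi),\psi_i)\ge u_i(F(\phi),\psi_i)$ whenever $\psi$ and $\phi$
lie in different children of a node where $i$ is queried. This is the
usual revelation form of Li's notion \cite{Li,Mackenzie}.

\begin{proposition}
Every obviously strategy-proof rule is threat-proof, and every
threat-proof rule is weakly group strategy-proof.
\end{proposition}

\begin{proof}
For the first statement, consider the deepest node that contains $T$. If
it is a leaf, then $F$ is constant on $T$, and any agent who lies
somewhere in $T$ will do. Otherwise, let $i$ be the agent queried there,
and take a $\phi\in T$ in a different child from $\theta$. Then $i$ lies
at $\phi$. Every $\psi\in T$ at which $i$ does not lie is in the same
child as $\theta$, so $u_i(F(\psi),\theta_i)\ge u_i(F(\phi),\theta_i)$.
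Hence her minimum is attained at a profile where she lies. For the second
statement, take $T=\{\theta,\phi\}$.
\end{proof}

The next two examples show that neither implication can be reversed.

\begin{example}
Let $A$ be a finite set of points on the line, and let $n$ be odd. Each
agent has a peak in $A$, and values a point at minus its distance from
the peak. The \emph{median rule} chooses the median peak, with no
transfers. We show that it is threat-proof.

Given $\theta$ and $T$, let $L$ and $R$ be the leftmost and rightmost
points chosen on $T$. If $L=R$, any liar will do. Otherwise, by symmetry,
assume that the true median $\mu$ is at least $(L+R)/2$. Let $\phi\in T$
be a profile at which $L$ is chosen. A majority have peaks at most $L$ in
$\phi$, and a majority have peaks at least $\mu>L$ in $\theta$. An agent
in both majorities lies at $\phi$, and $L$ is a worst point of $[L,R]$
for her.

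The median rule is not obviously strategy-proof, even with three agents
and two points. The first agent to reveal her peak may lose the vote if
she tells the truth, and may win it if she lies.
\end{example}

\begin{example}
Three agents own houses $h_1,h_2,h_3$, and each values her first, second,
and third choices at $3$, $2$, and $1$. The \emph{top trading cycles}
rule is group strategy-proof \cite{Bird}, but it is not threat-proof.

With indices taken mod $3$, let $\theta$ be the profile in which each $i$
ranks $h_{i+1}$ first, $h_{i+2}$ second, and $h_i$ last. Let $\phi^i$ be
the profile in which $i$ alone reverses her top two choices. At $\phi^i$,
agents $i$ and $i+2$ trade, and $i+1$ keeps her own house. Let
$T=\{\theta,\phi^1,\phi^2,\phi^3\}$. Agent $i$ lies only at $\phi^i$,
where she gets $2$, while at $\phi^{i-1}$ she gets $1$. So each agent is
kept in line by her predecessor.

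Since $c_i(\phi^i,\theta)=4$, each liar's gain is $2-3\eps$. By
Proposition~\ref{pro:lower}, top trading cycles is not virtually
$\eps$-implementable for any $\eps>2/3$.
\end{example}

\section{Finite Mechanisms}

We now ask what can be done without the referee. For small $\eps$, a
version of the regulator's scheme matches the lower bound of
Example~\ref{ex:license} up to a constant factor.

\begin{theorem}\label{thm:linear}
Let $n\ge2$. For every rule $F$ there is a constant $C$ such that, for
every $\eps\in(0,1]$, some finite mechanism without outsiders
$(\eps,C\eps)$-implements $F$.
\end{theorem}

\begin{proof}
Extend $F$ arbitrarily to $\prod_i\Theta_i$. Define $G_i$ using $B=A$,
and let $G(r)=\frac1n\sum_iG_i(r_i)$. Let $K\ge1$ bound the absolute
values of all utilities of outcomes of $F$ and $G$. By (\ref{eq:test}),
there is a $\beta>0$ such that replacing a false $r_i$ by the true
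valuation always raises $i$'s utility of $G(r)$ by at least $\beta$. Let
$\lambda=6K\eps/\beta$. If $\lambda>1$, then $\eps$ is bounded below, and
a constant mechanism works for large enough $C$. So assume that
$\lambda\le1$.

With indices taken mod $n$, agent $i$ reports $r_i\in\Theta_i$ and
$s_{i+1}\in\Theta_{i+1}$. The outcome is $(1-\lambda)F(s)+\lambda G(r)$,
except that $i$ is fined $3K$ if $s_{i+1}\ne r_{i+1}$. The truthful
profile is a Nash equilibrium, so it belongs to $Z(\theta)$.

Payoffs lie in $[-4K,K]$, so a change of $\eps$ in total variation
changes an expected payoff by at most $5K\eps$. Correcting a false $r_i$
gains at least $\lambda\beta=6K\eps$ against every fixed profile of the
others. Hence every $r_i$ is truthful in $Z(\theta)$. Against
$Z_{-i}(\theta)$, a false $s_{i+1}$ therefore earns at most $-2K$, and a
true one earns at least $-K$. So $Z(\theta)$ contains only the truthful
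profile, whose outcome is within $\lambda\,d(F(\theta),G(\theta))$ of
$F(\theta)$.
\end{proof}

If $n=1$, the same proof works with an outsider making the report $s_1$.

For opaque players, infinite message sets are not needed in environments
like ours \cite{AM,CKSX}. One might hope to remove the referee's integers
from Theorems~\ref{thm:exact} and~\ref{thm:virtual} as well. This is
impossible.

\begin{theorem}\label{thm:infinite}
There is a virtually $1$-implementable rule for two agents such that
every mechanism that $(1,0.1)$-implements it has an outsider with
infinitely many messages.
\end{theorem}

\begin{proof}
Each agent may or may not be given a good, so $A=\{0,1\}^2$, and a
valuation is the agent's value for her own good. There are five profiles,
and $F$ is as follows.
\begin{center}
\begin{tabular}{c|ccc}
profile & values & who gets a good & transfers\\
\hline
$O$ & $(0,0)$ & nobody & $(0,0)$\\
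$P$ & $(1,2)$ & nobody & $(20,-30)$\\
$Q$ & $(2,1)$ & nobody & $(-30,20)$\\
$D$ & $(30,40)$ & agent 1 & $(-10,10)$\\
$E$ & $(40,30)$ & agent 2 & $(10,-10)$
\end{tabular}
\end{center}
Exchanging the agents exchanges $P$ with $Q$ and $D$ with $E$. At $O$, no
outcome of $F$ gives both agents positive utility. At $P$ and at $D$,
agent 1 gets $20$, and no outcome of $F$ gives her more. By symmetry and
Corollary~\ref{cor:pareto}, $F$ is threat-proof. The environment is
excludable, so $F$ is virtually $1$-implementable.

Suppose that $F$ is $(1,0.1)$-implemented by a mechanism whose outsiders,
if any, have finitely many messages. We use (\ref{eq:J}) in the following
form: if a message of $i$ earns at least $w$ against some element of
$Y_{-i}$ but is not justified in $Y$, then some message of $i$ earns more
than $w$ against all of $Y_{-i}$. For each pair $(m_1,m_2)$ of agents'
messages, fix a mixed Nash equilibrium of the finite game that this pair
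induces among the outsiders, and let $R(m_1,m_2)$ be its support. The
messages in $R(m_1,m_2)$ are justified in any product set containing
$\{(m_1,m_2)\}\times R(m_1,m_2)$.

\paragraph{Step 1.}
The set $Y=Z(D)\vee Z(E)$ is not self-justifying at $D$, since
$d(F(D),F(E))>0.2$. A message that is not justified must be an agent's
message in $Z(E)$. At $D$, agent 2's messages in $Z(E)$ earn at least
$29.9$ against $Z_{-2}(E)$. By Lemma~\ref{lem:cap}, no message earns her
more than $10.1$ against $Z_{-2}(D)$. So her messages are justified.
Agent 1's messages in $Z(E)$ earn at least $9.9$ against $Z_{-1}(E)$.
Hence she has a message $k_1$ that earns more than $9.9$ at $D$ against
all of $Y_{-1}$.

Let $q$ be her probability of getting the good and $t$ her transfer, so
that $30q+t>9.9$ against every element of $Y_{-1}$. In particular,
$t>-25$. Against $Z_{-1}(E)$, Lemma~\ref{lem:cap} also gives
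$40q+t\le10.1$, so $q<0.02$ and $t>5$. Symmetrically, agent 2 has a
message $k_2$ whose transfer exceeds $-25$ against $Z_{-2}(E)$ and
exceeds $5$ against $Z_{-2}(D)$.

\paragraph{Step 2.}
Let $Y^P$ be the largest product set $Y$ with the following properties,
which are preserved by joins:
\begin{itemize}
\item every outsider's message in $Y$ is justified in $Y$;
\item every message in $Y_1$ earns at least $5$ at $P$ against some
element of $Y_{-1}$;
\item every message in $Y_2\setminus Z_2(P)$ earns at least $-25$ at $P$
against some element of $Y_{-2}$.
\end{itemize}
Both $Z(P)$ and $Z(E)$ have these properties, so $Y^P$ contains them. By
Step 1 and maximality, $k_1\in Y^P_1$ and $k_2\in Y^P_2$.

Since it contains $Z(E)$, the set $Y^P$ is not self-justifying at $P$.
Agent 2's messages in it are justified, because no message earns her more
than $-29.9$ against $Z_{-2}(P)$. So agent 1 has a message $b_1$ that
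earns more than $5$ at $P$ against all of $Y^P_{-1}$. Her value at $P$ is
$1$, so $b_1$ gives her a transfer above $4$ against all of $Y^P_{-1}$.
By maximality, $b_1\in Y^P_1$. Define $Y^Q$ and $b_2$ symmetrically.

\paragraph{Step 3.}
Both $Y^P$ and $Y^Q$ contain the messages $k_1$ and $k_2$. By maximality,
both contain $\{(k_1,k_2)\}\times R(k_1,k_2)$. So $Y^P_{-1}$ meets
$Y^Q_{-1}$. Against a common element, $b_1$ gives agent 1 a transfer
above $4$, and hence $b_1\in Y^Q_1$. Symmetrically, $b_2\in Y^P_2$.

By maximality again, both sets contain
$W=\{(b_1,b_2)\}\times R(b_1,b_2)$. So at every profile in $W$, both
agents receive transfers above $4$. At $O$, no message earns agent $i$
more than $0.1$ against $Z_{-i}(O)$. Therefore $Z(O)\vee W$ is
self-justifying at $O$, and $W\subseteq Z(O)$. This is a contradiction,
since $F(O)$ makes no transfers.
\end{proof}

\section{Discussion}

We have characterized the rules that can be implemented when players are
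translucent. The parameter $\eps$ connects two parts of mechanism design
that are usually studied separately. At $\eps=0$, the designer can play
the agents off against one another, and can virtually implement anything.
At $\eps=1$, she is confined to rules that are weakly group
strategy-proof and that also leave no room for a ring of threats, even
though the players know one another's valuations.

Several of our assumptions matter. The players have complete information
and choose entire plans in advance. The designer can use lotteries, and
can use large, unbalanced transfers off the path of play. Rules are
single-valued; a designer who is content with any of several outcomes may
be able to do more. Finally, the referee's integers are open to the
familiar objection that there is no best one \cite{Jackson}.
Theorem~\ref{thm:infinite} shows that ruling out such devices strictly
shrinks the class of implementable rules when $\eps=1$. We do not have a
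characterization of that smaller class. Nor do we know whether
excludability can be dropped from Theorem~\ref{thm:virtual} when
$\eps=1$.

\begin{thebibliography}{99}

\bibitem{Abreu} D.~Abreu. On the theory of infinitely repeated games with
discounting. \emph{Econometrica} 56:383--396, 1988.

\bibitem{AM} D.~Abreu and H.~Matsushima. Virtual implementation in
iteratively undominated strategies: complete information.
\emph{Econometrica} 60:993--1008, 1992.

\bibitem{BMT} D.~Bergemann, S.~Morris, and O.~Tercieux. Rationalizable
implementation. \emph{Journal of Economic Theory} 146:1253--1274, 2011.

\bibitem{Bird} C.~G. Bird. Group incentive compatibility in a market with
indivisible goods. \emph{Economics Letters} 14:309--313, 1984.

\bibitem{CK} Y.-K. Che and J.~Kim. Robustly collusion-proof
implementation. \emph{Econometrica} 74:1063--1107, 2006.

\bibitem{CKSX} Y.-C. Chen, T.~Kunimoto, Y.~Sun, and S.~Xiong.
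Rationalizable implementation in finite mechanisms. \emph{Games and
Economic Behavior} 129:181--197, 2021.

\bibitem{Duclaux} C.~Duclaux, R.~Formenti, P.~Cobben, T.~J. Zhang,
B.~Sch\"olkopf, and Z.~Jin. Formalization, transparency, and collusion in
open-source game theory. arXiv:2611.33193, 2026.

\bibitem{FS} E.~J. Friedman and S.~Shenker. Learning and implementation
on the Internet. Working paper, Rutgers University, 1998.

\bibitem{GY} H.~Guo and N.~C. Yannelis. Robust coalitional
implementation. \emph{Games and Economic Behavior} 132:553--575, 2022.

\bibitem{HPZ} S.~H\"afner, M.~Pycia, and H.~Zeng. Mechanism design with
information leakage. arXiv:2511.00715, 2025.

\bibitem{HP} J.~Y. Halpern and R.~Pass. Game theory with translucent
players. arXiv:1308.3778, 2013.

\bibitem{Jackson} M.~O. Jackson. Implementation in undominated
strategies: a look at bounded mechanisms. \emph{Review of Economic
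Studies} 59:757--775, 1992.

\bibitem{KKLS} A.~T. Kalai, E.~Kalai, E.~Lehrer, and D.~Samet. A
commitment folk theorem. \emph{Games and Economic Behavior} 69(1), 2010.

\bibitem{Li} S.~Li. Obviously strategy-proof mechanisms. \emph{American
Economic Review} 107:3257--3287, 2017.

\bibitem{Mackenzie} A.~Mackenzie. A revelation principle for obviously
strategy-proof implementation. \emph{Games and Economic Behavior}
124:512--533, 2020.

\bibitem{Maskin} E.~Maskin. Nash equilibrium and welfare optimality.
\emph{Review of Economic Studies} 66:23--38, 1999.

\bibitem{Tennenholtz} M.~Tennenholtz. Program equilibrium. \emph{Games
and Economic Behavior} 49:363--373, 2004.

\bibitem{Xiong} S.~Xiong. Rationalizable implementation of social choice
functions: complete characterization. \emph{Theoretical Economics}
18:197--230, 2023.

\end{thebibliography}

\end{document}
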